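\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{Non-crossing tableaux and the scarcity of cluster monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathsf{N}}
\def\E{\mathsf{E}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\begin{abstract}
The cluster monomials of the Grassmannian $G(k,n)$ lie in the dual canonical basis, but usually do not exhaust it. We determine how much they miss. If $k\le n/2$ and $d=k(n-k)$, their proportion in large degree is $k^{-(1+o(1))d}$ as $k\to\infty$, uniformly in $n$. To this accuracy, all the clusters together do no better than a single weakly separated collection. The same holds for complete flags. The proof rests on non-crossing standard monomial theory.
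\end{abstract}

\maketitle

\section{Introduction}

Take a $k\times n$ matrix of variables, with $2\le k\le n/2$, and put $d=k(n-k)$. Its maximal minors generate the \emph{Pl\"ucker algebra} of the Grassmannian $G(k,n)$. The degree $r$ part of this algebra has dimension asymptotic to $f_{k,n}\,r^d/d!$, where $f_{k,n}$ counts the standard Young tableaux of shape $k\times(n-k)$. Up to a factor exponential in $d$, this number is $k^d$. Petersen, Pylyavskyy and Speyer \cite{PPS} gave a basis consisting of the monomials supported on $f_{k,n}$ maximal \emph{non-crossing} collections of minors. Among these collections are the \emph{weakly separated} ones of Leclerc and Zelevinsky \cite{LZ}, which are too few to span. The theory of cluster algebras responds by adding new generators of higher degree, usually infinitely many. In this paper we measure how much of the deficit these generators make up.

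Much has been learned since \cite{PPS}. The purity conjecture discussed there is a theorem \cite{DKK,OPS}, and so is the polytopality conjecture \cite{SSW}. Cluster monomials are known to lie in the dual canonical basis \cite{KKKO,Q}, and can be labeled by tableaux \cite{CDFL,Ko}. Leclerc \cite{Le} found basis elements whose squares are not basis elements, and these cannot be cluster monomials. Whether the cones of cluster monomials are at least dense is studied in \cite{PY,Y,Dense}, and cluster variables of small degree are enumerated by computer in \cite{CDH}. The earlier result closest in spirit to ours is due to Lapid and M\'inguez \cite{LM}. For basis elements indexed by multisegments without repeated endpoints, they show that the square is again a basis element exactly when a pattern avoidance condition holds. Such elements are finite in number for each Grassmannian, and we know of no earlier estimate for the proportion of cluster monomials in the whole basis.

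We show (Theorem \ref{thm:main}) that the number of cluster monomials of degree $r$ is, as $r\to\infty$, at most
\[
(C\log k)^{6d}\;\frac{r^d}{d!},
\]
where $C$ is an absolute constant. A single maximal weakly separated collection already contributes $r^d/d!$. So the proportion of cluster monomials is $\exp(-d\log k+O(d\log\log k))$ for large $k$ (Corollary \ref{cor:density}), and the new generators have no effect on the main term. We also bound the number of clusters whose variables have bounded degree (Corollary \ref{cor:clusters}). This is an analogue, for arbitrary clusters and with a logarithmic loss, of Knuth's exponential bound for pseudoline arrangements \cite{Kn}.

Here is the idea of the proof. The initial term of a cluster monomial is a Gelfand-Tsetlin pattern, which the Boston driving rule of \cite{PPS} resolves into non-kissing lattice paths. A cluster monomial also gives a space of matrices on which a group acts with a dense orbit. Modulo a certain ideal, a point of the dense orbit can be written down from the paths. To first order in this ideal, a new parameter appears whenever one path kisses the diagonal translate of another. The group must absorb all these parameters, so such \emph{near kisses} are scarce. On the other hand, a maximal non-kissing collection is built by making one choice at each node of the grid, and near kisses arise when neighboring nodes make different choices. Paths of small multiplicity may have many near kisses, but they also occupy little volume. An operator norm estimate shows that these two effects cancel.

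Section \ref{sec:setup} fixes notation and states the results. Section \ref{sec:streams} introduces near kisses and states the inequality which controls them. Section \ref{sec:rigid} passes from cluster monomials to matrices, and Section \ref{sec:ineq} proves the inequality. In Section \ref{sec:count} we count non-kissing collections, and in Section \ref{sec:volume} we finish the proof. Section \ref{sec:flags} treats complete flags and records what we have not been able to do.

\section{Cluster monomials and patterns}\label{sec:setup}

Let $\ell=n-k$. A \emph{path} goes from the source $(0,0)$ to the sink $(\ell,k)$ by north and east steps, and we write it as a word in $\N$ and $\E$. The positions of the letters $\N$ in $p$ index a maximal minor $\Delta_p$ of the matrix $(X_{ij})$. The \emph{time} of the node $(a,b)$ is $a+b$. The node is \emph{critical} if $a<\ell$ and $b<k$, and \emph{interior} if also $a,b>0$. There are $d$ critical nodes. Throughout,
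\[
x=(1,0),\qquad y=(0,-1),\qquad z=(-1,1),
\]
and two nodes are \emph{adjacent} if they differ by $\pm z$.

A \emph{common part} of two paths is a connected component of their intersection. The paths \emph{kiss} if there is a common part which one of them enters by $\N$ and leaves by $\E$, while the other enters by $\E$ and leaves by $\N$. A \emph{facet} is a maximal set of pairwise non-kissing paths.

We record a Gelfand-Tsetlin pattern by the differences of neighboring entries, that is, as a flow from source to sink. Thus $T_p$ is the unit flow along $p$, the cone of patterns is spanned by the $T_p$, and the \emph{degree} of a pattern is its total flow. Use the lexicographic term order with $X_{11}>X_{12}>\cdots>X_{21}>\cdots$. The initial term of $\Delta_p$ lists the vertical edges of $p$, and a flow is determined by its values on vertical edges. So we may identify the initial term of $\prod\Delta_p^{m(p)}$ with $\sum m(p)T_p$.

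\begin{theorem}[{\cite[Sections 4, 7 and 8]{PPS}}]\label{thm:PPS}
Every facet has $d+1$ paths, and their flows are a basis of the lattice of integer flows. The cones spanned by the facets triangulate the cone of patterns. The monomials in the $\Delta_p$ with non-kissing support form a basis of the Pl\"ucker algebra, and have distinct initial terms.
\end{theorem}

In particular, the initial term of any nonzero homogeneous element $\phi$ of the Pl\"ucker algebra is a pattern $T(\phi)$. The number of facets is $f_{k,n}$, and
\begin{equation}\label{eq:f}
(k/2e)^d\le f_{k,n}\le k^d.
\end{equation}
Indeed, a standard tableau is determined by the row of each entry, and the hook length formula gives $f_{k,n}\ge d!/(2\ell)^d$.

We next recall Scott's cluster structure \cite{Sc}. For a node $v=(a,b)$, let $\Delta_v$ be the minor of the path $\N^b\E^a\N^{k-b}\E^{\ell-a}$. There are $d+1$ distinct such minors, and they form a cluster. Those at interior nodes are mutable, with exchange binomials
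\begin{equation}\label{eq:exchange}
\Delta_{v+x}\Delta_{v+y}\Delta_{v+z}+\Delta_{v-x}\Delta_{v-y}\Delta_{v-z},
\end{equation}
from which any common factor of the two terms is removed. So the quiver on the interior nodes has arrows from $v$ to $v+x$, $v+y$ and $v+z$. A \emph{cluster monomial} is a monomial in the variables of any one cluster, frozen variables included.

\begin{definition}[Volume of the cluster complex]
Let $c_r$ be the number of cluster monomials of degree $r$. We set
\[
\vol(k,n)=\limsup_{r\to\infty}\frac{d!\,c_r}{r^d}.
\]
\end{definition}

\begin{example}
There are $50$ clusters for $G(3,6)$. Of these, $34$ are weakly separated collections, and each of the other $16$ has one variable of degree $2$. Hence $\vol(3,6)=34+16/2=42=f_{3,6}$. Here the new generators make up the whole deficit.
\end{example}

Our main result says that this example is as misleading as it could be.

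\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that $\vol(k,n)\le (C\log k)^{6d}$ for all $2\le k\le n/2$.
\end{theorem}

\begin{corollary}\label{cor:density}
As $r\to\infty$, every limit point of the proportion of cluster monomials in the dual canonical basis in degree $r$ lies between
\[
\Bigl(\frac1k\Bigr)^d\qquad\text{and}\qquad\Bigl(\frac{2e\,(C\log k)^6}{k}\Bigr)^d.
\]
\end{corollary}

\begin{proof}
The initial cluster gives $c_r\ge\binom{r+d}{d}$. Now use \eqref{eq:f} and Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:clusters}
Summing over all clusters $\mathbf c$, we have
\[
\sum_{\mathbf c}\ \prod_{\phi\in\mathbf c}\frac1{\deg\phi}\le (C\log k)^{6d}.
\]
In particular, at most $t^d(C\log k)^{6d}$ clusters have all their variables of degree at most $t$.
\end{corollary}

\begin{proof}
The number of monomials of degree $r$ in which every variable of $\mathbf c$ occurs is asymptotic to $r^d/(d!\prod\deg\phi)$. These sets of monomials are disjoint for distinct clusters. Apply Theorem \ref{thm:main} to each finite partial sum.
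\end{proof}

We end the section by reading $g$-vectors from patterns; compare \cite{CDFL}. A path makes a \emph{left turn} where $\E$ is followed by $\N$, and a \emph{right turn} where $\N$ is followed by $\E$.

\begin{lemma}\label{lem:g}
A cluster monomial $\phi$ is determined by $T(\phi)$. If $T(\phi)$ is written as a sum of flows $T_p$, then the coordinate of the $g$-vector of $\phi$ at an interior node $v$ is the number of these paths turning left at $v$, minus the number turning right.
\end{lemma}

\begin{proof}
Let $\hat y_v$ be the second term of \eqref{eq:exchange} divided by the first. By \cite{FZ,DWZ}, we have $\phi=\prod_u\Delta_u^{g_u}\cdot\Phi(\hat y)$, where $\Phi$ is a polynomial with constant term $1$. The exponents $g_u$ determine $\phi$, and those at interior nodes form its $g$-vector. For $v=(a,b)$, the initial term of $\hat y_v$ is
\[
\frac{X_{b,a+b+1}\,X_{b+1,a+b}}{X_{b,a+b}\,X_{b+1,a+b+1}}<1.
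\]
So $T(\phi)=\sum g_uT(\Delta_u)$, and the $T(\Delta_u)$ are linearly independent. The number of left turns minus right turns at $v$ is the flow entering $v$ from the west minus the flow leaving to the east. This is a linear function of the pattern, and its value on $T(\Delta_u)$ is $1$ for $u=v$ and $0$ otherwise.
\end{proof}

\section{Streams and near kisses}\label{sec:streams}

Let $F$ be a set of pairwise non-kissing paths, each with a \emph{mass} $m(p)>0$. A \emph{stream} is an initial segment $\alpha$ of a path of $F$. Its mass $m(\alpha)$ is the total mass of the paths extending it. The stream \emph{splits} if $\alpha\N$ and $\alpha\E$ are both streams. The streams form a tree with $|F|$ leaves, so exactly $|F|-1$ of them split.

We need two orders, and the reader should keep them apart. For words of equal length, write $\alpha<\alpha'$ if $\alpha$ has $\N$ in the \emph{last} position where they differ. Say that a path $p$ is \emph{east} of $p'$, and that $p'$ is \emph{north} of $p$, if $p$ has $\E$ in the \emph{first} position where they differ. The following observation is essentially in \cite[Section 7]{PPS}.

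\begin{lemma}\label{lem:split}
If $F$ is a facet, then exactly one splitting stream $\tau_v$ ends at each critical node $v$. A stream ending at $v$ continues only by $\N$ if it is smaller than $\tau_v$, and only by $\E$ if it is larger.
\end{lemma}

\begin{proof}
If $\alpha<\alpha'$ end at the same node, then a path extending $\alpha\E$ kisses a path extending $\alpha'\N$. So at most one stream splits at each node. As $d$ streams split in all, both claims follow.
\end{proof}

\begin{definition}[Near kiss]
Paths $p$ and $q$ have a \emph{near kiss} from time $s$ to time $i$, where $1\le s\le i<n$, if they are at adjacent nodes at time $s$, and their letters in positions $s,\dots,i+1$ read $\N u\E$ and $\E u\N$ respectively, for some word $u$.
\end{definition}

\begin{example}
In $G(3,6)$, the pairs $(356,124)$ and $(236,145)$ have near kisses with $s=i=3$. They are the two non-kissing pairs which are not weakly separated.
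\end{example}

A \emph{contact} is a pair $(\beta,\beta')$ of streams ending at adjacent nodes, with last letters $\N$ and $\E$ respectively. Its \emph{descendants} are the pairs of streams $(\beta u,\beta'u)$, where $u$ may be empty. Any two streams $\alpha<\alpha'$ which end at adjacent nodes descend from a unique contact.

\begin{definition}[Loaded contact]\label{def:loaded}
Let $w,w'>0$. A contact $(\beta,\beta')$ is \emph{$(w,w')$-loaded} if it has a descendant $(\alpha,\alpha')$, extended by paths $\tilde p,\tilde q\in F$, such that:
\begin{enumerate}
\item the set $P$ of paths of $F$ which extend $\beta$ and are east of $\tilde p$ has mass at least $w$;
\item the set $Q$ of paths of $F$ which extend $\beta'$ and are north of $\tilde q$ has mass at least $w'$;
\item if $p\in P$ extends $\alpha$ and $q\in Q$ extends $\alpha'$, then $p$ extends $\alpha\E$ and $q$ extends $\alpha'\N$.
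\end{enumerate}
\end{definition}

The definition is designed to produce many near kisses between extremal paths.

\begin{lemma}\label{lem:extreme}
In this situation let $s$ be the length of $\beta$, and let $p\in P$, $q\in Q$. Then $p$ and $q$ have a near kiss from time $s$ to some time $i$. In the order $<$, the path $p$ is the smallest path of $F$ having the same letters as $p$ after position $i$, and $q$ is the largest having the same letters as $q$ after position $i$.
\end{lemma}

\begin{proof}
Let $t$ be the first position where $p$ differs from $\alpha$, with $t=|\alpha|+1$ if $p$ extends $\alpha$. Define $t'$ from $q$ and $\alpha'$ in the same way. If $t\le|\alpha|$, then $p$ has $\E$ in position $t$, while $\alpha$ and $\alpha'$ have $\N$. If $t'\le|\alpha|$, then $q$ has $\N$ in position $t'$, while $\alpha$ and $\alpha'$ have $\E$. So $t=t'$ only in the case covered by (3). In all cases we get a near kiss with $i+1=\min(t,t')$.

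Suppose that $p'<p$ agrees with $p$ after position $i$. The path $\tilde p$ agrees with $p$ through position $i$. So $p'$ joins $\tilde p$ by the letter $\N$ and, since $p$ is east of $\tilde p$, leaves it by the letter $\E$. This is a kiss. The argument for $q$ is symmetric.
\end{proof}

The next theorem contains everything else we need to know about cluster monomials. We prove it in Sections \ref{sec:rigid} and \ref{sec:ineq}.

\begin{theorem}[Near kiss inequality]\label{thm:ineq}
Suppose that $\sum_{p\in F}m(p)T_p$ has degree $r$ and is a rational multiple of the pattern of a cluster monomial. Then, for all positive rational $w$ and $w'$, the number of $(w,w')$-loaded contacts is at most
\[
2(|F|-1)+2r\Bigl(\frac1w+\frac1{w'}\Bigr).
\]
\end{theorem}

\section{Rigid matrices}\label{sec:rigid}

Fix a cluster monomial $\phi$ of degree $r$, and write $T(\phi)$ as a sum of the flows of $r$ pairwise non-kissing paths. We call the summands \emph{drivers}; several drivers may follow the same path. In this section and the next, every driver is prolonged by a ray arriving at the source from the west and a ray leaving the sink to the north. The turns of a driver then alternate, and the first and last are left turns. No node carries both a left and a right turn, for that would be a kiss.

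Regard $x,y,z$ also as variables, and let
\[
\Lambda=\CC[x,y,z]/(xy,z)^2.
\]
This ring has a basis consisting of the monomials $\epsilon x^a$ and $\epsilon y^a$ with $\epsilon\in\{1,xy,z\}$. Those with $\epsilon=1$ have \emph{level zero}, and the others have \emph{level one}. The \emph{displacement} of $x^ay^bz^c$ is the vector $ax+by+cz$. Distinct basis monomials have distinct displacements.

We consider matrices over $\Lambda$ indexed by turns of drivers. The entry from a turn $\sigma$ to a turn $\sigma'$ must be a scalar multiple of the basis monomial whose displacement leads from $\sigma$ to $\sigma'$, and must be zero if there is no such monomial. For a matrix $f$ we write $f(\sigma,\sigma')$ for this scalar, and $f_0,f_1$ for the parts of levels zero and one. The letter $f$ will denote a matrix from right turns to left turns, $g$ a matrix from left turns to left turns, and $h$ a matrix from right turns to right turns. We call $f$ \emph{rigid} if the linear map $(g,h)\mapsto gf-fh$ is onto the space of matrices from right turns to left turns.

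\begin{proposition}\label{prop:rigid}
There is a rigid matrix.
\end{proposition}

\begin{proof}
We first move away from the boundary. Putting $\N$ in front of every path, or $\E$ after every path, defines an embedding of Pl\"ucker algebras. It sends the $\Delta_v$ to variables of the larger initial cluster and preserves \eqref{eq:exchange}, so it sends cluster monomials to cluster monomials. Reversal of words preserves the cluster structure, as it permutes the seeds given by maximal weakly separated collections \cite{OPS,Sc}. So we may also put $\E$ in front or $\N$ after. All four operations preserve the relative order of the initial terms of monomials of a given degree. Hence the paths $\N\N\E\E\,p\,\N\N\E\E$, with $p$ running over the drivers, add up to the pattern of a cluster monomial of $G(k+4,n+8)$. Their turns at interior nodes of the large grid are just the turns of our prolonged drivers. By Lemma \ref{lem:g}, the positive and negative parts $\theta^+$ and $\theta^-$ of its $g$-vector count the left and the right turns.

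We use the following standard facts \cite{Am,DK,FK,Ke}. Give the quiver on the interior nodes the potential which is the sum of the clockwise triangles minus the sum of the counterclockwise ones. There is a $2$-Calabi-Yau category with a cluster-tilting object $\bigoplus M_v$, in which the morphisms $M_u\to M_v$ are the combinations of paths from $u$ to $v$ modulo the Jacobian relations. For each cluster monomial, with $g$-vector $\theta^+-\theta^-$, there is a triangle
\[
M^-\xrightarrow{\ f\ }M^+\longrightarrow Y\longrightarrow M^-[1],\qquad M^\pm=\bigoplus_v M_v^{\theta^\pm_v},
\]
with $\operatorname{Hom}(Y,Y[1])=0$. (Our conventions match, since mutation at $v$ gives the $g$-vector $-e_v+\sum_{v\to u}e_u$.) Every morphism $\xi:M^-\to M^+$ is then of the form $gf-fh$; see also \cite{DF,Pl}. Indeed, the composite of $\xi$ with $M^+\to Y$ factors through $f$ because $\operatorname{Hom}(Y[-1],Y)=0$. The resulting map $M^+\to Y$ lifts to some $g:M^+\to M^+$, and $\xi-gf$ factors through $f$.

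This surjectivity passes to quotients of the Jacobian algebra. Consider the category with objects $\ZZ^2$ whose morphisms are the elements of $\Lambda$ with the appropriate displacement. Divide it by the morphisms which factor through a point that is not an interior node of the large grid. The result is a quotient of the Jacobian algebra, because each Jacobian relation is a commutator of two of $x,y,z$, with such terms deleted. A basis monomial between nodes of the original grid factors only through points within distance one of that grid in each coordinate. These are all interior, so the monomial survives. The image of $f$ is therefore a rigid matrix.
\end{proof}

Let $f^*$ be the level zero matrix which sends each right turn to the next left turn of the same driver with coefficient $1$, and to the previous one with coefficient $-1$. For $g,h$ of level zero, let $\delta(g,h)$ be the level zero part of $gf^*-f^*h$.

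To write $\delta$ explicitly, orient rows eastward and columns southward. A maximal straight stretch of a driver then runs from a right turn to a left turn, except that the two infinite stretches have no right turn. Let $\rho_p$ be a right turn of a driver $p$ and $\lambda_q$ a left turn of a driver $q$, lying on one line with $\rho_p$ strictly before $\lambda_q$. Let $[\rho_p,\lambda_p]$ and $[\rho_q,\lambda_q]$ be the stretches of $p$ and $q$ on that line. Then
\begin{equation}\label{eq:delta}
\delta(g,h)(\rho_p,\lambda_q)=\pm\bigl(g(\lambda_p,\lambda_q)-h(\rho_p,\rho_q)\bigr),
\end{equation}
with sign $+$ on rows and $-$ on columns. The first term is absent if $\lambda_p$ is after $\lambda_q$. The second is absent if $\rho_q$ is before $\rho_p$ or does not exist.

The first assertion of the next lemma is a case of the relation between non-kissing complexes and gentle algebras \cite{BDMTY,PPP}. We include a proof in our notation.

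\begin{lemma}\label{lem:fstar}
Every level zero matrix from right turns to left turns is in the image of $\delta$. There is a rigid matrix $f$ with $f_0=f^*$.
\end{lemma}

\begin{proof}
Suppose that a linear functional vanishes on the image of $\delta$ and involves the entry $(\rho_p,\lambda_q)$. If $\lambda_p$ were strictly before $\lambda_q$, then $g(\lambda_p,\lambda_q)$ would occur in only one of the expressions \eqref{eq:delta}, and could not cancel. Similarly $\rho_q$ is not strictly after $\rho_p$. So the segment from $\rho_p$ to $\lambda_q$ is a maximal straight piece of a common part of $p$ and $q$. If both drivers turn at an end of this piece, the corresponding entry of $g$ or $h$ occurs in at most one other expression, on the perpendicular line. The functional must involve that one too. Continuing in both directions, we find that every straight piece of the common part runs from a right turn of $p$ to a left turn of $q$. Then $p$ enters the common part by $\N$ and leaves by $\E$, and $q$ does the opposite. This is a kiss, so no such functional exists.

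It follows that, modulo level one, the orbit of $f^*$ under $f\mapsto gfh^{-1}$ is Zariski open. The rigid matrices form a nonempty open set, so one of them has its level zero part in this orbit. A matrix which is invertible modulo level one is invertible, and the action preserves rigidity. This gives the second assertion.
\end{proof}

\section{The near kiss inequality}\label{sec:ineq}

Fix a rigid $f$ with $f_0=f^*$. Near kisses will give independent linear functionals on the level one matrices. We must see which coordinates on $\ker\delta$ can influence them.

Let $(g,h)\in\ker\delta$, and let $(p,q)$ be an ordered pair of drivers. A level zero entry $g(\lambda_p,\lambda_q)$ is \emph{local}, and \emph{located} at $\lambda_p$, if the node $\lambda_p$ lies on $q$. A level zero entry $h(\rho_p,\rho_q)$ is local, and located at $\rho_q$, if the node $\rho_q$ lies on $p$.

\begin{lemma}\label{lem:local}
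The local entries for $(p,q)$ located in a given common part are all equal. They vanish if $p$ enters this part by $\N$ and $q$ by $\E$, or if $p$ leaves it by $\E$ and $q$ by $\N$. In particular, they vanish unless the part contains the source or the sink.
\end{lemma}

\begin{proof}
A common part consisting of one node is a crossing without turns, and has no local entries. Otherwise, the local entries are the terms $g(\lambda_p,\lambda_q)$ and $h(\rho_p,\rho_q)$ which are present on the lines of its straight pieces. The two terms for a finite piece are equal by \eqref{eq:delta}, an absent term being read as zero. Consecutive pieces share the term at their common turn. At an end of either of the stated kinds, the corresponding term is absent. Finally, at a common part containing neither source nor sink the drivers cross, so one of its ends is of a stated kind.
\end{proof}

Write $a(p,q)$ for the common value on the part containing the source, or $0$ if that part has no local entries. It is a linear functional on $\ker\delta$.

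Now let $p$ and $q$ have a near kiss from time $s$ to time $i$. During this interval $q$ is the translate of $p$ by the displacement of $\epsilon$, where $\epsilon=z$ or $\epsilon=xy$. Let $R$ be the set of right turns of $p$, and $L$ the set of left turns of $q$, at times in $[s,i]$. Define a functional $\psi$ on matrices by adding the coefficients at those $(\rho,\lambda)\in R\times L$ whose monomial is $\epsilon x^a$ or $\epsilon y^a$. If we translate $q$ back onto $p$, there is one such pair for each straight piece of the shared segment, or a single pair if $s=i$. Different near kisses between drivers use disjoint sets of entries, so their functionals are linearly independent on the level one matrices.

\begin{lemma}\label{lem:psi}
Suppose $(g_0,h_0)\in\ker\delta$. Then $\psi(gf-fh)$ is a linear combination, with coefficients independent of $g$ and $h$, of local entries of $(g_0,h_0)$ of the following kinds:
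\begin{enumerate}
\item entries for pairs $(p,p')$, located at times in $[s,i]$;
\item entries for pairs $(q',q)$, located at times in $[s,i]$;
\item entries for $(p,q)$, located at time $s-1$ or $i+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
gf-fh=(g_1f^*-f^*h_1)+(g_0f_1-f_1h_0)+(g_0f^*-f^*h_0),
\]
and we treat the three terms in turn.

The relevant entries of the first term are given by \eqref{eq:delta}, with $g_1,h_1$ in place of $g,h$ and with $q$ translated back onto $p$. A turn inside the shared segment contributes to one row and one column, with opposite signs. At the two ends the term is absent, as in Lemma \ref{lem:local}. So $\psi$ kills the first term. This also holds when $s=i$, since $\epsilon$ is not a multiple of a level one monomial by $x$ or $y$.

A summand $f_1(\rho,\lambda')g_0(\lambda',\lambda)$ of the second term contributes only if $\lambda'$ lies on the straight segment from the translate of $\rho$ to $\lambda$. Then $g_0(\lambda',\lambda)$ is of kind (2). In the same way $f_1h_0$ gives entries of kind (1).

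The third term does not involve $z$, so suppose $\epsilon=xy$. Then $p$ and $q$ meet at a node $u^-$ at time $s-1$, and at a node $u^+$ at time $i+1$. No point of a path is strictly southeast of another. So a monomial in $x$ and $y$ leading from $R$ to $L$ either is counted by $\psi$, or has level zero, in which case its coefficient in the third term vanishes. We may therefore multiply the scalar matrices in the ordinary way and sum over all of $R\times L$.

This sum telescopes. The sum of $f^*(\rho,\cdot)$ over $\rho\in R$ is supported on the last left turn $\lambda^-$ of $p$ before time $s$ and its first left turn $\lambda^+$ after time $i$. The sum of $f^*(\cdot,\lambda)$ over $\lambda\in L$ is supported on the analogous right turns $\rho^\pm$ of $q$, when they exist. So only entries $g_0(\lambda^\pm,\lambda)$ with $\lambda\in L$ and $h_0(\rho,\rho^\pm)$ with $\rho\in R$ remain. Now $\lambda^-$ is in the column of $u^-$ and weakly south of it, whereas $L$ lies strictly east and weakly north of $u^-$. A level zero entry from $\lambda^-$ to $L$ therefore requires $\lambda^-=u^-$. Likewise $\lambda^+$ is in the row of $u^+$ and weakly east of it, whereas $L$ lies strictly south and weakly west of $u^+$, so we need $\lambda^+=u^+$. Symmetrically we need $\rho^\pm=u^\pm$. The remaining entries are thus of kind (3).
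\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
The statement is unchanged if the masses, $w$ and $w'$ are scaled together, and powers of cluster monomials are cluster monomials. So we may assume that $m(p)$ is the number of drivers on $p$ for a cluster monomial $\phi$, and that $w,w'$ are integers. For each loaded contact fix sets $P$ and $Q$ as in Definition \ref{def:loaded}.

Discard a contact if $\beta$ and $\beta'$ differ only in their last letters. There are $|F|-1$ such contacts. Discard it also if some $p\in P$ and $q\in Q$, whose near kiss ends at time $i$, have the same word $\sigma$ after position $i+1$. Then both $\E\sigma$ and $\N\sigma$ are final segments of paths of $F$, which happens for $|F|-1$ words $\sigma$. By Lemma \ref{lem:extreme}, $\sigma$ determines $p$ and $q$, and hence the contact. So at most $2(|F|-1)$ contacts are discarded. Let $A$ be the number which remain.

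List all drivers in order, easternmost first, breaking ties in a fixed way. Make a second list with the northernmost first. For each remaining contact, select the first $w$ drivers extending $\beta$ from the first list, and the first $w'$ drivers extending $\beta'$ from the second. Their paths lie in $P$ and $Q$. By Lemma \ref{lem:extreme} we obtain $Aww'$ distinct near kisses between drivers. As $f$ is rigid, every level one matrix is $gf-fh$ for some $(g,h)$, and then necessarily $(g_0,h_0)\in\ker\delta$. So the $Aww'$ functionals $\psi(gf-fh)$ are linearly independent on the space of such $(g,h)$.

Consider the entries in Lemma \ref{lem:psi} for one of these near kisses. Those of kind (3) vanish by Lemma \ref{lem:local}, because the contact was not discarded. Take a nonzero entry of kind (1). If its common part contained the sink but not the source, then $p'$ would agree with $p$ after position $i$, and Lemma \ref{lem:local} would give $p'<p$. This contradicts Lemma \ref{lem:extreme}. So the entry is $a(p,p')$, the driver $p'$ extends $\beta$, and $p'$ either follows the same path as $p$ or is east of it.

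If $p'$ is east of $p$, it is one of the $w-1$ drivers just before $p$ in the first list. Over all contacts, this allows at most $rw$ pairs $(p,p')$. If $p'$ follows the same path as $p$, note that $p$ is among the first $w$ drivers on that path. This also allows at most $rw$ pairs. In the same way, the entries of kind (2) lie among $2rw'$ functionals $a(q',q)$. Therefore $Aww'\le 2rw+2rw'$.
\end{proof}

\section{Counting facets}\label{sec:count}

From now on we work in the polytope of real patterns of degree $d$, with the measure for which the integer flows have covolume one.

\begin{definition}[Cell]
Take a facet $F$. For each splitting stream $\tau$ choose a \emph{size} $w\in\{2^j: j\in\ZZ\}$ and a \emph{light letter} $\mathsf X\in\{\N,\E\}$. The corresponding \emph{cell} consists of the patterns $\sum_{p\in F}m(p)T_p$ of degree $d$, with all $m(p)>0$, such that
\[
w<m(\tau\mathsf X)<2w\qquad\text{and}\qquad m(\tau\mathsf X)<m(\tau)/2
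\]
for every $\tau$. A cell is \emph{occupied} if it contains a multiple of the pattern of a cluster monomial.
\end{definition}

Write $w_v$ for the size of $\tau_v$. The $d$ numbers $m(\tau\mathsf X)$ are unimodular coordinates on the simplex of $F$. So the cell has measure at most $\prod_v w_v$.

A stream is \emph{active} if it is an initial segment of a splitting stream, possibly itself. Its size is that of the shortest such splitting stream. Let $B_v$ be the set of active streams of size $w_v$ ending at $v$. We think of these as the candidates for $\tau_v$.

A \emph{link} is a pair of adjacent critical nodes. There are at most $d$ links. Name the nodes of a link $v,v'$ so that $\tau_v<\tau_{v'}$, and abbreviate $\tau=\tau_v$, $\tau'=\tau_{v'}$, $w=w_v$ and $w'=w_{v'}$. We call $(w,w')$ the \emph{type} of the link. A descendant $(\beta u,\beta'u)$ of a contact is \emph{old on the left} if $u$ begins with a word $u_0\N$ such that $\beta u_0$ splits and has size $w$. It is \emph{old on the right} if $u$ begins with a word $u_0\E$ such that $\beta'u_0$ splits and has size $w'$.

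\begin{definition}[Cost of a link]
A pair $(\alpha,\alpha')\in B_v\times B_{v'}$ with $\alpha<\alpha'$ is \emph{charged} in each of the following cases:
\begin{enumerate}
\item[(1)] $\tau<\alpha$ and $\alpha'<\tau'$;
\item[(2)] $\alpha=\tau$ has light letter $\N$, and $\alpha'<\tau'$;
\item[(3)] $\alpha=\tau$ has light letter $\E$, $\alpha'>\tau'$, and the pair is old on the left;
\item[(4)] $\alpha=\tau$ has light letter $\E$, $\alpha'<\tau'$, and the pair is not old on the left;
\item[(2$'$)] $\alpha'=\tau'$ has light letter $\E$, and $\alpha>\tau$;
\item[(3$'$)] $\alpha'=\tau'$ has light letter $\N$, $\alpha<\tau$, and the pair is old on the right;
\item[(4$'$)] $\alpha'=\tau'$ has light letter $\N$, $\alpha>\tau$, and the pair is not old on the right.
\end{enumerate}
The \emph{cost} $K_e$ of the link $e$ is one more than the number of charged pairs.
\end{definition}

We show first that occupied cells have small costs, and then that few cells have small costs. Put $M(w,w')=\max(1,1/w,1/w')$.

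\begin{proposition}\label{prop:cost}
In an occupied cell, the links of type $(w,w')$ have total cost at most $36\,d\,M(w,w')$.
\end{proposition}

\begin{proof}
Use the masses of a multiple of a cluster monomial lying in the cell. We claim that the contact of a charged pair $(\alpha,\alpha')$ is $(w,w')$-loaded. Let $\sigma$ and $\sigma'$ be the shortest splitting streams extending $\alpha$ and $\alpha'$. Outside cases (3) and (3$'$), let $\tilde p$ be the easternmost path extending $\sigma\N$, and $\tilde q$ the northernmost path extending $\sigma'\E$. The paths of $P$ which extend $\alpha$ are exactly those extending $\sigma\E$. They have mass more than $w$, and they extend $\alpha\E$ because $\alpha\ge\tau$. The symmetric statements hold for $Q$, so Definition \ref{def:loaded} is satisfied. In case (3), keep $\tilde q$ and let $\tilde p$ be the easternmost path extending $\alpha$. Then no path of $P$ extends $\alpha$, and $P$ contains the paths extending $\beta u_0\E$, which have mass more than $w$. Case (3$'$) is symmetric.

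By Theorem \ref{thm:ineq}, at most $6dM(w,w')$ contacts are loaded. The descendants of a contact form a rooted tree. A pair with two children consists of the two splitting streams of a link, so there are at most $d$ of these in all the trees together. Hence the trees of the loaded contacts are covered by at most $6dM(w,w')+d$ chains from a root to a leaf.

Each chain contains at most five pairs charged at links of type $(w,w')$. Indeed, by Lemma \ref{lem:split} a pair as in (1) has no child. The only child of a pair as in (2) or (3) is obtained by appending the light letter of $\tau$. From then on the left stream has mass less than $2w$, and cannot split with size $w$. So (2) and (3) together occur at most once. The only child of a pair as in (4) is obtained by appending $\N$, so all later pairs are old on the left, and (4) occurs at most once. The primed cases account for two more. The total cost is thus at most $d+5(6dM(w,w')+d)$.
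\end{proof}

The \emph{skeleton} of a cell is the plane binary tree obtained from the tree of streams by keeping only the splitting streams and the leaves. It remembers the sizes, the light letters, and which branch is $\N$ and which is $\E$. It forgets the words themselves.

\begin{proposition}\label{prop:count}
Fix a skeleton, a size $w_v$ for each critical node, and an integer $\kappa_e\ge0$ for each link. The number of cells with these data and with $K_e\le 2^{\kappa_e}$ for all $e$ is at most
\[
\prod_e 2(4+\kappa_e)\,2^{\kappa_e/2}.
\]
\end{proposition}

\begin{proof}
We choose the streams $\tau_v$ in order of time. Suppose that they are known before time $i$. By Lemma \ref{lem:split} we know all streams of length $i$ and their places in the skeleton. So we know the sets $B_v$ at time $i$, and we know the cost of each link at time $i$ as a function of the two candidates chosen.

The critical nodes at time $i$ form a sequence in which consecutive nodes are linked. At either end $v=(a,b)$ of the sequence there is no choice. If $a=0$ or $b=0$, only one stream ends at $v$. If $b=k-1$, the streams smaller than $\tau_v$ move to the top row and never split again, so $\tau_v$ is the least element of $B_v$. If $a=\ell-1$, it is the greatest.

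For a link $e=\{v,v'\}$, put $\kappa=\kappa_e$ and $K=2^\kappa$. Form the $0/1$ matrix on $B_v\times B_{v'}$ which marks the pairs of candidates $(\tau,\tau')$ of cost at most $K$. The number of choices at time $i$ is at most an entry of the product of these matrices. It is therefore enough to show that each has operator norm at most $2(4+\kappa)\sqrt K$. By symmetry we need only bound the part with $\tau<\tau'$ by $(4+\kappa)\sqrt K$. We use Schur's bound: a $0/1$ matrix with row sums at most $A$ and column sums at most $A'$ has norm at most $\sqrt{AA'}$.

Given $\tau$, there are at most $2K$ choices of $\tau'>\tau$. If the light letter of $\tau$ is $\N$, this follows from (2). Suppose that it is $\E$. As $\alpha'>\tau$ increases, the last position where it differs from $\tau$ weakly increases. So those $\alpha'$ for which $(\tau,\alpha')$ is old on the left form an initial segment of the elements of $B_{v'}$ above $\tau$. By (3) and (4), every element between $\tau'$ and the end of this segment gives a charged pair, and the claim follows. Symmetrically, given $\tau'$ there are at most $2K$ choices of $\tau$.

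We now sort the marked pairs into classes. If no element of $B_v$ lies strictly between $\tau$ and $\tau'$, then $\tau'$ determines $\tau$. These pairs have norm at most $\sqrt{2K}$. So do the pairs with no element of $B_{v'}$ between them. For the other pairs, let $\alpha$ be the successor of $\tau$ in $B_v$ and $\alpha'$ the predecessor of $\tau'$ in $B_{v'}$. Both lie between $\tau$ and $\tau'$. If $\alpha'<\alpha$, then $\tau'$ is the first element of $B_{v'}$ above $\alpha$, and $\tau$ is the last element of $B_v$ below $\alpha'$. These pairs have norm at most $1$.

There remain the pairs with $\alpha<\alpha'$. Let $\nu$ be the number of elements of $B_v$ strictly between $\tau$ and $\alpha'$. By (1) we have $2^t\le\nu<2^{t+1}$ for some $0\le t<\kappa$. Fix $t$. Given $\tau'$, the number $\nu$ determines $\tau$, so there are at most $2^t$ choices of $\tau$. Given $\tau$, consider the largest possible $\tau'$. The predecessor of every possible $\tau'$ belongs to at least $2^t$ pairs which are charged under (1) for this largest one. So there are at most $K/2^t$ choices of $\tau'$, and the class has norm at most $\sqrt K$.

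The total is at most $2\sqrt{2K}+1+\kappa\sqrt K\le(4+\kappa)\sqrt K$.
\end{proof}

\section{The volume of the cluster complex}\label{sec:volume}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Scale the pattern of each nonconstant cluster monomial to degree $d$, and let $Z$ be the closure of the resulting set. By Lemma \ref{lem:g}, the cluster monomials of degree $r$ give $c_r$ distinct points of the compact set $Z$, lying in a translate of a lattice of covolume $(d/r)^d$. Since $d!\le d^d$, the measure of $Z$ is at least $\vol(k,n)$. The cells are open and cover the polytope up to a set of measure zero, and a cell which meets $Z$ is occupied. So it suffices to bound the total measure of the occupied cells.

Write $w_v=2^{j_v}$ and $S=\sum_v|j_v|$. In a nonempty cell, no split of size $w$ occurs on the light branch of another split of size $w$. The light branches of the splits of size $w$ are thus disjoint, and there are at most $d/w$ of them. Hence
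\begin{equation}\label{eq:large}
\sum_v\max(j_v,0)\le\sum_{j\ge1}jd\,2^{-j}=2d.
\end{equation}
In particular the cell has measure at most $2^{4d-S}$. Put $S_0=2d\log_2(192k)$. There are at most $k^d$ facets and $2^d$ choices of light letters, so the cells with $S>S_0$ have total measure at most
\[
k^d\,2^d\,2^{4d}\,2^{-S_0/2}\Bigl(\sum_{j\in\ZZ}2^{-|j|/2}\Bigr)^d\le(192k)^d\,2^{-S_0/2}=1.
\]

Now take an occupied cell with $S\le S_0$. Put $D=1+S_0/d$, so that $D=O(\log k)$ and
\begin{equation}\label{eq:D}
\sum_v(1+|j_v|)\le Dd,\qquad \prod_v(1+|j_v|)\le D^d.
\end{equation}
For a link $e=\{v,v'\}$ write $M_e=M(w_v,w_{v'})$. Summing Proposition \ref{prop:cost} over all types gives
\[
\sum_e\frac{K_e}{M_e\,(1+|j_v|)^2(1+|j_{v'}|)^2}\le 36d\Bigl(\sum_{j\in\ZZ}\frac1{(1+|j|)^2}\Bigr)^2\le 200d.
\]
There are at most $d$ terms, so their product is at most $200^d$. Each node lies in at most two links. With $\kappa_e=\lceil\log_2K_e\rceil$ we obtain
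\begin{equation}\label{eq:kappa}
\prod_e2^{\kappa_e}\le 400^d\,D^{4d}\prod_eM_e.
\end{equation}
Since $\log_2M_e\le|j_v|+|j_{v'}|$, it follows that $\sum_e\kappa_e\le15Dd$.

Group the cells according to the skeleton, the vector $(j_v)$ and the vector $(\kappa_e)$. There are $O(D)^d$ integer vectors of length at most $d$ whose absolute values sum to $O(Dd)$; all implied constants are absolute. There are at most $8^d$ plane binary trees with light letters. Counting the sizes in the skeleton, the $j_v$ and the $\kappa_e$, we find $O(D)^{3d}$ groups. By Proposition \ref{prop:count}, \eqref{eq:kappa} and the inequality of arithmetic and geometric means, one group has at most $O(D)^{3d}\prod_e\sqrt{M_e}$ cells. Each of them has measure at most $\prod_vw_v$.

It remains to see that small measure cancels large cost. For each link,
\[
M_e\,w_vw_{v'}\le\max(1,w_v)\max(1,w_{v'}).
\]
Take square roots and multiply over the links. Every $w_v$ then occurs with exponent at most one, so \eqref{eq:large} gives
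\[
\prod_e\sqrt{M_e}\;\prod_vw_v\le\prod_v\max(1,w_v)\le4^d.
\]
The occupied cells therefore have total measure at most $1+O(D)^{6d}$.
\end{proof}

\section{Complete flags and further questions}\label{sec:flags}

Consider the Pl\"ucker algebra of the complete flag variety, which is the setting of \cite{LZ}. Its generators are indexed by all subsets $I$ of $\{1,\dots,m\}$. We give each of them degree one, keeping the generator for the empty set as a variable. Extend the word of $I$ by $\N^{m-|I|}\E^{|I|}$. This identifies the algebra with a subalgebra of the Pl\"ucker algebra of $G(m,2m)$; compare \cite{OPS}. Its usual cluster structure \cite{BFZ} has as a seed the $\Delta_v$ at times at most $m$, with those at time $m$ frozen.

\begin{theorem}
Let $m\ge2$ and $d=\binom{m+1}2$, and let $c_r$ be the number of cluster monomials of degree $r$ for complete flags in $\CC^m$. Then
\[
\limsup_{r\to\infty}\frac{d!\,c_r}{r^d}\le(C\log m)^{6d}.
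\]
Consequently the proportion of cluster monomials in large degree is $m^{-(1+o(1))d}$ as $m\to\infty$.
\end{theorem}

\begin{proof}
The extended paths are all the paths of a subgraph of the $m\times m$ grid. Its nodes with two outgoing edges are the $d$ nodes at times less than $m$; call only these critical. Extension neither creates nor destroys kisses, and Theorem \ref{thm:PPS} holds for this graph, being the staircase case of \cite{PPS}. Our cluster monomials are cluster monomials of $G(m,2m)$, so Lemma \ref{lem:g} and Theorem \ref{thm:ineq} apply to them.

The number of facets is the number of linear extensions of the poset of critical nodes \cite[Section 3]{PPS}. This poset is a union of $m$ chains, and has ranks of sizes $1,2,\dots,m$. So the number lies between $1!\,2!\cdots m!=m^de^{-O(d)}$ and $m^d$. Both ends of the sequence of critical nodes at a given time now have $a=0$ or $b=0$. Lemma \ref{lem:split} and Sections \ref{sec:count} and \ref{sec:volume} thus apply with $k$ replaced by $m$.
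\end{proof}

We have made no effort to optimize $C$ or the exponent $6$, and Theorem \ref{thm:main} says nothing when $k$ is small. Nor have we been able to remove the logarithm. Part of it comes from treating each possible size of a split separately, and it may be necessary to use kisses between more distant translates to do better.

\begin{question}
Is $\vol(k,n)\le C^d$ for an absolute constant $C$?
\end{question}

\begin{question}
For fixed $k\ge3$, what is the exponential growth rate of $\vol(k,n)$ in $n$?
\end{question}

\end{document}
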